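\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\<{\langle}
\def\>{\rangle}
\def\Var{\mathop{\rm Var}}
\def\proof{\noindent{\it Proof.}\ }
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Power-law decay of boundary effects in 3D site-diluted and bond-diluted Ising systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous finite-size analysis of the randomly site-diluted and bond-diluted Ising models. At every concentration and in every dimension $d\ge2$, the disorder-averaged energy density at the center of a box of size $L$ changes by at most $CL^{-1/2}$ when free, periodic or plus boundary conditions are exchanged. The same holds for every local even observable. The constant is uniform on compact intervals of temperature, so the bound holds at the critical point. It follows from a sharper inequality: the squared changes of the averaged bond energies caused by a boundary field sum to at most a constant times the boundary free energy.

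No scaling hypothesis is used. We know of no earlier rate of decay at the critical point of either three-dimensional model. For the pure three-dimensional model, the best exponent known to us is $1/216$. We do not sharpen the Monte Carlo estimates of the critical exponents, and we do not prove that the two models have equal exponents.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Nonmagnetic impurities change the critical behavior of a uniaxial magnet. This is predicted by the Harris criterion \cite{Harris-74} and observed in compounds such as Fe$_p$Zn$_{1-p}$F$_2$ \cite{Belanger-00}. The standard lattice Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\<xy\>}J_{xy}\,\sigma_x\sigma_y,\qquad \sigma_x=\pm1,
\end{equation}
where the sum runs over nearest neighbors of $\mathbb{Z}^d$. In the randomly site-diluted Ising model (RSIM), $J_{xy}=\rho_x\rho_y$. In the randomly bond-diluted Ising model (RBIM), $J_{xy}=j_{xy}$. The quenched variables $\rho_x$ or $j_{xy}$ are independent, equal to 1 with probability $p$ and to 0 otherwise.

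The most accurate information in $d=3$ is numerical. Following Ref.~\cite{BFMMPR-98}, Hasenbusch, Parisen Toldin, Pelissetto and Vicari \cite{HPPV-07} found strong evidence that the two models share a universality class, with $\nu=0.683(2)$ and $\eta=0.036(1)$. Later work uses the correction exponent $\omega=0.29(2)$ \cite{HPV-07}. These analyses assume finite-size scaling (FSS), according to which finite-size effects at the critical point decay as powers of the size $L$. For the energy density the predicted decay is $L^{-x_E}$, with
\begin{equation}
x_E=d-1/\nu=1.536(4).
\label{xE}
\end{equation}

Much less has been proved. Chayes, Chayes, Fisher and Spencer \cite{CCFS-86} showed that $\nu\ge2/d$ for a suitably defined finite-size length. This bounds a length from below and gives no decay at the critical point. Convexity shows that boundary effects on the energy vanish as $L\to\infty$, except at countably many temperatures \cite{Wouts-08,BGW-13}, but the critical temperature could be one of these. The rounding argument of Aizenman and Wehr \cite{AW-90} is limited to $d\le2$, and its general quantitative form in $d=2$ gives a negative power of $\ln\ln L$ \cite{DHP-24}.

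For the pure model, boundary effects on the energy vanish at all temperatures \cite{ADS-15,Raoufi-20}. Critical rates are known in $d\ge4$ \cite{EGPS-25}, and in $d=3$ Pei \cite{Pei-26} recently obtained $L^{-c}$ for every $c<1/216$. These rates use the infrared bound, which is unavailable once dilution breaks the reflection symmetry.

We have two aims:
\begin{itemize}
\item[(i)] to prove a power-law bound on finite-size effects that holds at the critical point in three dimensions;
\item[(ii)] to obtain it with one exponent for both models, at every concentration.
\end{itemize}
We establish the following.
\begin{itemize}
\item A boundary field changes the averaged bond energies by amounts whose squares sum to at most a constant times the averaged boundary free energy (Theorem~\ref{thm1}).
\item For any local even observable, plus and free boundary conditions at distance $L$ give averages that differ by at most $CL^{-1/2}$, uniformly through the transition (Theorem~\ref{thm2}).
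\item The same rate holds for periodic lattices and for the clustering of even observables. Up to a logarithm, it also holds sample by sample (Corollary~\ref{cor1}).
\end{itemize}

These results fall short of a proof of the scenario of Ref.~\cite{HPPV-07}. The exponent $1/2$ is well below the value (\ref{xE}), and we obtain no better estimate of $\nu$ or $\eta$. We also do not show that the magnetization vanishes at the critical point. The analogous question for percolation was settled recently (see Refs.~\cite{KN-24,WY-26,Feng-26}), by arguments that use an independence property the diluted models lack.

The strategy starts from that of Refs.~\cite{AW-90,WA-90,CCFS-86}. If boundary conditions shift the energy density by $\delta$, then the boundary free energy $F$ has sample-to-sample fluctuations of order at least $\delta L^{d/2}$. The usual bound $F=O(L^{d-1})$ is useless for $d=3$. Our main step shows that, for Ising ferromagnets, the relevant fluctuations are only $O(L^{(d-1)/2})$, although $F$ depends on the disorder in the whole volume. For this we combine the backbone expansion \cite{Aizenman-82,AF-86} with Harris's correlation inequality, in the spirit of the Gaussian inequalities of Ref.~\cite{Newman-75}. The outcome is an analogue of the Aizenman--Kesten--Newman estimate for percolation \cite{AKN-87,Hutchcroft-20}. Site dilution needs a further local modification argument, of the kind introduced in Refs.~\cite{AG-91,BGK-93}.

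Section~\ref{notations} fixes the definitions. Section~\ref{bounds} states the results and proves the fluctuation bound. Sections~\ref{RBIM} and \ref{RSIM} prove Theorem~\ref{thm1} for the two models, and Sec.~\ref{bc} derives its consequences. The comparison lemmas are proved in \ref{local}.

\section{Notations}
\label{notations}

We take $d\ge2$ and $0<p<1$. The inverse temperature $\beta$ lies in a fixed compact interval $I\subset(0,\infty)$, and $t\equiv\tanh\beta$. Constants $C$ depend only on $d$, $p$ and $I$, and constants $C_r$ also on an integer $r$. We write $\Lambda_L=\{-L,\dots,L\}^d$ and $\sigma_A=\prod_{x\in A}\sigma_x$, and denote the unit vectors by $e_i$. An overline is a disorder average and $\Var$ is the corresponding variance. Vacant sites carry a spin that is coupled to nothing.

For a finite set $\Lambda\subset\mathbb{Z}^d$ and $0\le\lambda\le1$, let $Z^\lambda_\Lambda$ and $\<\cdot\>^\lambda_\Lambda$ be the partition function and the thermal average for the weight
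\begin{equation}\fl \exp\Bigl(\beta\sum_{\<xy\>\subset\Lambda}J_{xy}\sigma_x\sigma_y+\sum_{x\in\Lambda}h_x\sigma_x\Bigr),
\qquad h_x=\lambda\beta\sum_{y\notin\Lambda,\ |y-x|=1}J_{xy}.
\end{equation}
Thus $\lambda=0$ gives free and $\lambda=1$ plus boundary conditions. The boundary free energy and the boundary effect on a pair of spins are
\begin{equation}
F\equiv\ln\frac{Z^\lambda_\Lambda}{Z^0_\Lambda},\qquad
D(x,y)\equiv\<\sigma_x\sigma_y\>^\lambda_\Lambda-\<\sigma_x\sigma_y\>^0_\Lambda .
\end{equation}
We write $D_J$ when the couplings must be specified. If $|\partial\Lambda|$ is the number of bonds leaving $\Lambda$, then $0\le F\le\lambda\beta|\partial\Lambda|$.

We use three standard inequalities. The first two concern Ising models with nonnegative couplings and fields.
\begin{itemize}
\item GKS \cite{GKS}: $\<\sigma_A\>\ge0$ and $\<\sigma_A\sigma_B\>\ge\<\sigma_A\>\<\sigma_B\>$. Hence $\<\sigma_A\>$ is nondecreasing in every coupling and field.
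\item GHS \cite{GHS-70}: if all fields are multiplied by $s\ge0$, then $\<\sigma_x\>$ is concave in $s$.
\item Harris \cite{Harris-60}: two nondecreasing functions of independent random variables have nonnegative covariance.
\end{itemize}
By GKS, $D\ge0$. Moreover, as $\Lambda$ grows, $\<\sigma_A\>^1_\Lambda$ decreases and $\<\sigma_A\>^0_\Lambda$ increases.

\section{Finite-size bounds}
\label{bounds}

\subsection{General results}

The following statements hold for both the RSIM and the RBIM, for all $\beta\in I$. Call a site $z$ {\em deep} if $z+\Lambda_4\subset\Lambda$.

\begin{theorem}
\label{thm1}
For every finite $\Lambda$ and every $0\le\lambda\le1$,
\begin{equation}
\sum_{z\ {\rm deep}}\ \sum_{i=1}^d\Bigl[\,\overline{D(z,z+e_i)}\,\Bigr]^2\le C\,\overline F .
\label{main}
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm2}
Let $A\subset\Lambda_r$ have an even number of points, and let $L\ge r\ge1$. Then
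\begin{equation}
0\le\overline{\<\sigma_A\>^1_{\Lambda_L}}-\overline{\<\sigma_A\>^0_{\Lambda_L}}\le C_r\,L^{-1/2}.
\label{mixing}
\end{equation}
\end{theorem}

In particular, at each $\beta$ the free and plus limits of even correlations agree almost surely. We denote the common limit by $\<\sigma_A\>$.

\begin{corollary}
\label{cor1}
Let $A$ be as in Theorem~\ref{thm2}.
\begin{itemize}
\item[(a)] On a periodic lattice of side $N>2r$, the averaged expectation of $\sigma_A$ differs from $\overline{\<\sigma_A\>}$ by at most $C_rN^{-1/2}$.
\item[(b)] For $x\ne0$, one has $0\le\overline{\<\sigma_A\sigma_{A+x}\>}-\bigl(\overline{\<\sigma_A\>}\bigr)^2\le C_r|x|^{-1/2}$.
\item[(c)] For each $\beta$ and each $\epsilon>0$, almost surely
\[
\<\sigma_A\>^1_{\Lambda_L}-\<\sigma_A\>^0_{\Lambda_L}=O\bigl(L^{-1/2}(\ln L)^{1+\epsilon}\bigr).
\]
\end{itemize}
\end{corollary}

\subsection{Fluctuations of the free energy in a field}
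\label{fluct}

The main estimate does not involve the lattice. Consider an Ising model on a finite multigraph without loops, with couplings $K_e\ge0$ and fields $0\le h_x\le H$. Some of the edges, which we call {\em switches}, are independently kept with probability $p$ and deleted otherwise. Everything else is deterministic.

Put $M=\sum_xh_x\sigma_x$, and let $\<\cdot\>_s$ be the thermal average with fields $sh_x$. In this setting $F=\ln\<{\rm e}^M\>_0$. For a switch $e$, let $\nabla_eF$ be the value of $F$ with $e$ kept minus its value with $e$ deleted.

\begin{proposition}
\label{prop1}
With the sum running over the switches,
\begin{equation}
p(1-p)\sum_e\bigl(\overline{\nabla_eF}\bigr)^2\le\Var F\le8(1+H)\,\overline F .
\label{sandwich}
\end{equation}
\end{proposition}

The quantity $\nabla_eF$ measures the effect of the field on the energy of $e$. Let $\varepsilon'\ge\varepsilon\ge0$ be the correlations of the endpoints of $e$, with and without the field, in the graph from which $e$ is deleted. With $t_e=\tanh K_e$,
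\begin{equation}
\nabla_eF=\ln\frac{1+t_e\varepsilon'}{1+t_e\varepsilon}\ge\frac{t_e}{2}\,(\varepsilon'-\varepsilon).
\label{grad}
\end{equation}

The proposition rests on the following lemma, which controls thermal and disorder fluctuations together.

\begin{lemma}
\label{lemM}
One has $\overline{\<M^2\>_1}-\bigl(\overline{\<M\>_1}\bigr)^2\le(1+H)\,\overline{\<M\>_1}$.
\end{lemma}

\proof
Add a ghost vertex $g$, joined to each site $y$ with $h_y>0$ by an edge $yg$ of coupling $h_y$. Let $E$ be the enlarged edge set, including all switches. Set $t_e=0$ for a deleted switch, and write $t_y=\tanh h_y$.

For $\eta\subset E$, let $w(\eta)=\prod_{e\in\eta}t_e$, and let $\partial\eta$ be the set of vertices of odd degree in $\eta$. For $B\subset E$, define
\begin{equation}
Z_B(U)=\sum_{\eta\subset B,\ \partial\eta=U}w(\eta),\qquad Z_B=Z_B(\emptyset)\ge1 .
\end{equation}
By the high-temperature expansion, the magnetization at $y$ in the model with edge set $B$ is $m^B_y=Z_B(\{y,g\})/Z_B$. We write $m_y=m_y^E$.

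{\em Step 1: the backbone.} Fix an order on the edges at each vertex. Given $\eta$ with $\partial\eta=\{x,g\}$, start a walk at $x$. At the current vertex, inspect the edges not yet inspected, in order, until one of them belongs to $\eta$, and cross it. Stop on reaching $g$. Until then, the current vertex always has an odd number of uncrossed edges of $\eta$, so the walk cannot get stuck.

The walk is a trail $\gamma$ from $x$ to $g$. The set $\bar\gamma\supset\gamma$ of inspected edges is determined by $\gamma$. A configuration $\eta$ produces a given possible trail $\gamma$ exactly when $\eta\cap\bar\gamma=\gamma$. In that case $\eta\setminus\gamma$ is an arbitrary subset of $E\setminus\bar\gamma$ with all degrees even. Therefore
\begin{equation}
m_x=\sum_\gamma W(\gamma),\qquad W(\gamma)=w(\gamma)\,\frac{Z_{E\setminus\bar\gamma}}{Z_E}.
\label{backbone}
\end{equation}

{\em Step 2: the two-point function.} Let $h_y>0$; the case $y=x$ is allowed. Adding or removing the edge $yg$ is a bijection from the configurations with $\partial\eta=\{x,g\}$ to those with $\partial\eta=\{x\}\triangle\{y\}$. It multiplies the weight by $1/t_y$ if $yg\in\eta$, and by $t_y$ otherwise. Grouping the configurations by their trail gives
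\begin{equation}
\fl \<\sigma_x\sigma_y\>_1=\sum_\gamma W(\gamma)R_y(\gamma),\qquad
R_y(\gamma)=\left\{\begin{array}{ll}
1/t_y & {\rm if}\ yg\in\gamma,\\
t_y & {\rm if}\ yg\in\bar\gamma\setminus\gamma,\\
m_y^{E\setminus\bar\gamma} & {\rm if}\ yg\notin\bar\gamma .
\end{array}\right.
\label{twopoint}
\end{equation}
In the last case, the same bijection has been applied inside $E\setminus\bar\gamma$.

{\em Step 3: the disorder average.} We claim that
\begin{equation}
\overline{W(\gamma)R_y(\gamma)}\le\overline{W(\gamma)}\;\overline{m_y}\qquad{\rm whenever}\ yg\notin\gamma .
\label{claim}
\end{equation}
In the second case of Eq.~(\ref{twopoint}) this holds because $t_y\le m_y$, by GKS.

In the third case, condition on the switches in $\bar\gamma$. Turning on a switch $e=uv$ outside $\bar\gamma$ multiplies both $Z_{E\setminus\bar\gamma}$ and $Z_E$ by a factor $1+t_e\<\sigma_u\sigma_v\>$, with the correlation computed in the respective graph without $e$. By GKS the factor is at least as large for $Z_E$. So $W(\gamma)$ is nonincreasing in the remaining switches.

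On the other hand, $m_y^{E\setminus\bar\gamma}$ is nondecreasing in these switches, does not depend on those in $\bar\gamma$, and is at most $m_y$. Harris's inequality now gives Eq.~(\ref{claim}).

{\em Step 4: summation.} Let $P(x,y)$ be the sum of $\overline{W(\gamma)}$ over the trails from $x$ that contain $yg$. Each trail contains exactly one ghost edge, so $\sum_yP(x,y)=\overline{m_x}$. Equations (\ref{backbone})--(\ref{claim}) give
\begin{equation}
\overline{\<\sigma_x\sigma_y\>_1}\le\overline{m_x}\;\overline{m_y}+P(x,y)/t_y .
\end{equation}
Multiply by $h_xh_y$, sum over $x$ and $y$, and use $h/\tanh h\le1+h$. \qed

\noindent{\it Proof of Proposition~\ref{prop1}.}
Let $j_e$ be the indicator that the switch $e$ is kept. The variables $(j_e-p)/\sqrt{p(1-p)}$ are centered and orthonormal, and $\overline{F\,(j_e-p)}=p(1-p)\,\overline{\nabla_eF}$. The first inequality in Eq.~(\ref{sandwich}) is therefore Bessel's inequality.

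For the second, put $\mu(s)=\overline{\<M\>_s}$. Apply Lemma~\ref{lemM} to the fields $sh_x$, with $0<s\le1$, and use $\<M\>_s^2\le\<M^2\>_s$. This gives
\begin{equation}
\Var\<M\>_s\le(1+H)\,\frac{\mu(s)}{s}\le(1+H)\,\frac{\mu(1)}{s}.
\end{equation}
Since $F=\int_0^1\<M\>_s\,ds$, Minkowski's inequality yields
\begin{equation}
\sqrt{\Var F}\le\int_0^1\sqrt{\Var\<M\>_s}\,ds\le2\sqrt{(1+H)\,\mu(1)} .
\end{equation}
By GHS, $\mu$ is concave, and $\mu(0)=0$. Hence $\overline F=\int_0^1\mu(s)\,ds\ge\mu(1)/2$, which completes the proof. \qed

\section{Finite-size analysis of the randomly bond-diluted Ising model}
\label{RBIM}

Condition on the variables of the bonds that leave $\Lambda$. The fields are then deterministic and at most $2d\beta$, and every bond $e=xy$ inside $\Lambda$ is a switch with $t_e=t$.

If $j_e=0$, then $D(x,y)=\varepsilon'-\varepsilon$ in the notation of Eq.~(\ref{grad}). If $j_e=1$, then
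\begin{equation}
\fl D(x,y)=\frac{t+\varepsilon'}{1+t\varepsilon'}-\frac{t+\varepsilon}{1+t\varepsilon}
=\frac{(1-t^2)(\varepsilon'-\varepsilon)}{(1+t\varepsilon')(1+t\varepsilon)}\le\varepsilon'-\varepsilon .
\end{equation}
In both cases $D(x,y)\le(2/t)\nabla_eF$. Apply Proposition~\ref{prop1} and average over the conditioned variables. By Jensen's inequality,
\begin{equation}
\sum_{\<xy\>\subset\Lambda}\Bigl[\,\overline{D(x,y)}\,\Bigr]^2\le\frac{32\,(1+2d\beta)}{p(1-p)\tanh^2\beta}\;\overline F .
\end{equation}
This proves Theorem~\ref{thm1} for the RBIM, with an explicit constant and without the restriction to deep sites.

\section{Finite-size analysis of the randomly site-diluted Ising model}
\label{RSIM}

Lemma~\ref{lemM} does not apply directly to site dilution, because two edge-disjoint trails can pass through the same site and so share its occupation variable. We use instead the sites with exactly two occupied neighbors, which act as single bonds.

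\subsection{Local modifications of the disorder}

In the next lemma the couplings $J_{xy}\in\{0,1\}$ are arbitrary and deterministic, and the boundary fields are held fixed. A bond is {\em present} if $J_{xy}=1$. The proof is in \ref{local}.

\begin{lemma}
\label{lemloc}
Suppose that $z+\Lambda_{r+1}\subset\Lambda$, and let $S=z+\Lambda_r$.
\begin{itemize}
\item[(a)] If $J'$ is obtained from $J$ by adding bonds that have an endpoint in $S$, then $D_J(x,y)\le C_rD_{J'}(x,y)$ for all $x,y\in\Lambda$.
\item[(b)] If $A\subset S$ has an even number of points, then
\[
0\le\<\sigma_A\>^\lambda_\Lambda-\<\sigma_A\>^0_\Lambda\le\sum_{a,b\in S}D(a,b).
\]
\item[(c)] If $J$ and $J'$ differ only on bonds with both endpoints in $S$, then $D_J(x,y)\le C_r\sum_{a,b\in S}D_{J'}(a,b)$ for all $x,y\in S$.
\item[(d)] Let $\Gamma_0$ be a 2-connected graph of present bonds with vertices in $S$. Then $D(a,b)\le C_rD(u,v)$ for all vertices $a,b$ and every bond $uv$ of $\Gamma_0$.
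\end{itemize}
\end{lemma}

\subsection{Sites that act as bonds}

We treat the direction $e_1$; the others are identical. Fix a deep site $z$, and call the $2d-2$ sites $z\pm e_i$ with $i\ge2$ {\em lateral}. Given a sample $J$, define two modified samples:
\begin{itemize}
\item $J^+$, in which every site of $z+\Lambda_3$ is occupied;
\item $J^*$, which is $J^+$ with the lateral sites made vacant.
\end{itemize}
Since $z$ is deep, neither modification changes the boundary fields.

Let $\Gamma_0$ be the graph induced on the nonlateral sites of $z+\Lambda_2$. It is 2-connected. To see this, take $z=0$ and start from the surface of $\Lambda_2$. This surface is a cycle if $d=2$. For $d\ge3$ it is a union of 2-connected faces, with adjacent faces sharing at least two sites.

Now add, in this order, the sites of $\Lambda_1$ with at least two nonzero coordinates, the sites $\pm e_1$, and the origin. Each new site has at least two neighbors among the earlier ones, so 2-connectivity is preserved.

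Apply parts (a), (c) and (d) of Lemma~\ref{lemloc}, with $r=3$, $2$ and $2$ respectively:
\begin{eqnarray}
D_J(z,z+e_1)&\le&C\,D_{J^+}(z,z+e_1)\le C\sum_{a,b\in z+\Lambda_2}D_{J^*}(a,b)\nonumber\\
&\le&C\,D_{J^*}(z,z+e_1).
\label{chain}
\end{eqnarray}
In the last step, the terms in which $a$ or $b$ is lateral vanish, because these spins are decoupled in $J^*$.

In $J^*$, the only occupied neighbors of $z$ are $x=z-e_1$ and $y=z+e_1$. Summing over $\sigma_z$ produces a factor proportional to $1+\rho_zt^2\sigma_x\sigma_y$, and the proportionality constant cancels in $F$. Thus $z$ acts as an edge $xy$ with $t_e=t^2$, which is kept exactly when $\rho_z=1$.

Let $\varepsilon'$ and $\varepsilon$ be the correlations of $x$ and $y$, with and without the field, in $J^*$ with $z$ vacated. With $z$ occupied, $\<\sigma_z\sigma_y\>^0_\Lambda=t(1+\varepsilon)/(1+t^2\varepsilon)$, and the same formula with $\varepsilon'$ holds in the field. Hence, by Eq.~(\ref{grad}),
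\begin{equation}
\fl D_{J^*}(z,z+e_1)=\frac{t(1-t^2)(\varepsilon'-\varepsilon)}{(1+t^2\varepsilon')(1+t^2\varepsilon)}
\le\varepsilon'-\varepsilon\le\frac{2}{t^2}\,\nabla_zF(J^*),
\label{switch}
\end{equation}
where $\nabla_zF$ is the increase of $F$ when $\rho_z$ changes from 0 to 1.

Let ${\cal P}_z$ be the event that the sample agrees with $J^*$ on $z+\Lambda_3$, except possibly at $z$. Its probability is a positive constant, and it is independent of $J^*$. Moreover $\nabla_zF$ does not depend on $\rho_z$. Averaging Eqs.~(\ref{chain}) and (\ref{switch}) therefore gives
\begin{equation}
\overline{D(z,z+e_1)}\le C\;\overline{1_{{\cal P}_z}\nabla_zF}.
\label{reduction}
\end{equation}

\subsection{The sum over the lattice}

Let ${\cal L}$ be one of the $4^d$ cosets of $4\mathbb{Z}^d$. Call $z\in{\cal L}$ {\em active} if it is deep and ${\cal P}_z$ occurs. The set of active sites is determined by the variables outside ${\cal L}$.

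Condition on these variables and on those at the inactive sites of ${\cal L}$, and denote the conditional average by ${\rm E}_{\cal L}$. The variables at the active sites remain independent, each equal to 1 with probability $p$, and the boundary fields are now deterministic.

No two active sites are neighbors. After summing over their spins we are thus in the setting of Sec.~\ref{fluct}, with one switch for each active site. Proposition~\ref{prop1} gives
\begin{equation}
\fl p(1-p)\sum_{z\in{\cal L},\ z\ {\rm deep}}1_{{\cal P}_z}\bigl({\rm E}_{\cal L}\nabla_zF\bigr)^2\le8(1+2d\beta)\,{\rm E}_{\cal L}F .
\end{equation}
Average this inequality, and use Jensen's inequality and Eq.~(\ref{reduction}). We obtain
\begin{equation}
\sum_{z\in{\cal L},\ z\ {\rm deep}}\Bigl[\,\overline{D(z,z+e_1)}\,\Bigr]^2\le C\,\overline F .
\end{equation}
Summing over the cosets and the $d$ directions proves Theorem~\ref{thm1} for the RSIM.

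\section{Fixed and periodic boundary conditions}
\label{bc}

\subsection{Proof of Theorem~\ref{thm2}}

Take $\lambda=1$, and let $\delta(L)$ be the value of $\overline{D(0,e_1)}$ in $\Lambda_L$. We may assume $L\ge\max(16,r+1)$, since smaller values are covered by enlarging the constant.

Put $n=\lfloor L/2\rfloor$. We pass from the sum (\ref{main}) to a single bond by monotonicity in the volume, as in Ref.~\cite{Pei-26}. For each of the $(2n-7)^d$ deep sites $z$ of $\Lambda_n$, we have $\Lambda_n\subset z+\Lambda_L$. By GKS and translation invariance, the value of $\overline{D(z,z+e_1)}$ in $\Lambda_n$ is at least $\delta(L)$. Theorem~\ref{thm1} gives
\begin{equation}
(2n-7)^d\,\delta(L)^2\le C\,\overline F\le2d\beta\,C\,(2n+1)^{d-1},
\end{equation}
and so $\delta(L)\le CL^{-1/2}$.

For a general $A$, let $J^+$ be the sample with all sites (RSIM) or all bonds (RBIM) of $\Lambda_r$ made present. Apply parts (b), (a) and (d) of Lemma~\ref{lemloc}, the last with $\Gamma_0=\Lambda_r$:
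\begin{equation}
\<\sigma_A\>^1_{\Lambda_L}-\<\sigma_A\>^0_{\Lambda_L}\le C_r\,D_{J^+}(0,e_1).
\end{equation}
The law of $J^+$ is that of $J$ conditioned on an event whose probability is positive and independent of $L$. Since $D\ge0$, the average of the right-hand side is at most $C_r\delta(L)$. \qed

\subsection{Proof of Corollary~\ref{cor1}}

In (a) and (b) we may assume that $N$ and $|x|$ are large in terms of $r$.

(a) Let $L=\lfloor(N-3)/2\rfloor$. The sites of $\Lambda_{L+1}$ are distinct on the periodic lattice. By GKS, the periodic and the infinite-volume expectations both lie between $\<\sigma_A\>^0_{\Lambda_L}$ and $\<\sigma_A\>^1_{\Lambda_L}$. Now use Eq.~(\ref{mixing}).

(b) The lower bound follows from GKS and Harris's inequality. For the upper bound, choose $L$ of order $|x|$ such that $\Lambda_{L+1}$ and $x+\Lambda_{L+1}$ are disjoint. Freezing all spins outside $\Lambda_L\cup(x+\Lambda_L)$ to $+1$ gives
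\begin{equation}
\<\sigma_A\sigma_{A+x}\>\le\<\sigma_A\>^1_{\Lambda_L}\,\<\sigma_{A+x}\>^1_{x+\Lambda_L}.
\end{equation}
The two factors are independent, and each has average at most $\overline{\<\sigma_A\>}+C_rL^{-1/2}$.

(c) The difference is nonincreasing in $L$. For $L=2^k$, Markov's inequality shows that it exceeds $2^{-k/2}k^{1+\epsilon}$ with probability at most $C_rk^{-1-\epsilon}$. The Borel--Cantelli lemma concludes the proof. \qed

\subsection{Comparison with finite-size scaling}

The following remarks assume FSS and are not part of the proofs. Suppose that the boundary field is so weak that $\overline F$ stays of order one as $L\to\infty$. FSS then predicts $\overline D\sim L^{-x_E}$ in the bulk at the critical point. In $d=3$, Theorem~\ref{thm1} bounds the root mean square of $\overline D$ by $CL^{-3/2}$. In this regime it is a form of the bound of Ref.~\cite{CCFS-86}, and according to Eq.~(\ref{xE}) its exponent is within $0.04$ of the true one.

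What Theorem~\ref{thm1} adds is that the same inequality survives when $\overline F$ is large, all the way to plus boundary conditions. The loss from $3/2$ to $1/2$ arises because $\overline F$ then grows as $L^2$, mostly through contributions from the first few layers. A bound on the fluctuations of $F$ that discards these layers would be needed to approach the value (\ref{xE}).

\appendix

\section{Proof of the comparison lemma}
\label{local}

We use the random-cluster representation; the facts below are in Chapters 1 and 3 of Ref.~\cite{Grimmett-06}. On a finite multigraph with parameters $\pi_e=1-{\rm e}^{-2K_e}$, it is the measure
\begin{equation}
\phi(\omega)\propto2^{k(\omega)}\prod_e\pi_e^{\omega_e}(1-\pi_e)^{1-\omega_e},\qquad\omega_e\in\{0,1\},
\end{equation}
where $k(\omega)$ is the number of clusters of open edges. Fields are represented by edges to a ghost vertex.
\begin{itemize}
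\item If $|A|$ is even, $\<\sigma_A\>$ is the probability that every cluster contains an even number of points of $A$. In particular, $\<\sigma_x\sigma_y\>=\phi(x\leftrightarrow y)$.
\item For an edge $e=uv$, one has $\phi(\omega_e=1)=\pi_e(1+\<\sigma_u\sigma_v\>)/2$.
\item Given the other edges, $e$ is open with probability $\pi_e$ if they connect its endpoints, and with probability $\pi_e/(2-\pi_e)$ otherwise.
\item Conditioning an edge to be closed or open amounts to deleting or contracting it. The measure is stochastically increasing in each $\pi_e\in[0,1]$.
\end{itemize}
Present lattice bonds have $\pi_e=\pi\equiv1-{\rm e}^{-2\beta}$. Put $\theta=\min\{1-\pi,\ \pi/(2-\pi)\}$.

\begin{lemma}
\label{lemFK}
Let $\phi$ and $\phi'$ have parameters $\pi_e\le\pi'_e$, both equal to $\pi$ on a set $B$ of edges. For every increasing event ${\cal A}$ and every configuration $\zeta$ on $B$,
\begin{equation}
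\phi'({\cal A})-\phi({\cal A})\ge\theta^{|B|}\bigl[\phi'({\cal A}\,|\,\zeta)-\phi({\cal A}\,|\,\zeta)\bigr].
\end{equation}
\end{lemma}

\proof
Summing over the configurations $\psi$ on $B$, the left-hand side equals
\[
\fl \sum_\psi\bigl[\phi'(\psi)-\phi(\psi)\bigr]\phi'({\cal A}\,|\,\psi)+\sum_\psi\phi(\psi)\bigl[\phi'({\cal A}\,|\,\psi)-\phi({\cal A}\,|\,\psi)\bigr].
\]
The first sum is nonnegative, because $\phi'({\cal A}\,|\,\psi)$ is increasing in $\psi$ and $\phi'$ dominates $\phi$. Every term of the second sum is nonnegative. Keep the term $\psi=\zeta$ and use $\phi(\zeta)\ge\theta^{|B|}$. \qed

\noindent{\it Proof of Lemma~\ref{lemloc}.}
Let $\phi'$ and $\phi$ be the measures with and without the boundary field. They can be coupled so that $\omega\le\omega'$.

(a) Apply Lemma~\ref{lemFK} in the sample $J'$. Take for $B$ the added bonds, for $\zeta$ the configuration in which they are all closed, and ${\cal A}=\{x\leftrightarrow y\}$.

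(b) The lower bound is GKS. The event that represents $\<\sigma_A\>$ depends only on the partition of $S$ into clusters. In the coupling, $a$ and $b$ are connected in $\omega'$ but not in $\omega$ with probability $D(a,b)$. So the two partitions differ with probability at most $\sum_{a,b\in S}D(a,b)$.

(c) Put $Q=\exp[\beta\sum_{\<ab\>}(J_{ab}-J'_{ab})\sigma_a\sigma_b]$. With or without the field,
\begin{equation}
\<\sigma_x\sigma_y\>_J=\<\sigma_x\sigma_yQ\>_{J'}/\<Q\>_{J'} .
\end{equation}
The function $Q$ is bounded above and below by positive constants depending on $r$. Both $Q$ and $\sigma_x\sigma_yQ$ are even functions of the spins in $S$, so they expand in monomials $\sigma_A$ with $|A|$ even and with bounded coefficients. Apply (b) in the sample $J'$ to each monomial.

(d) Let $\Gamma$ be the graph of present bonds inside $z+\Lambda_{r+1}$. The edges outside $\Gamma$, including the ghost edges, induce a partition $\xi$ of its vertices. Every site of $S$ is a singleton of this partition. Given these edges, the configuration on $\Gamma$ follows the random-cluster measure $\phi^\xi$ on the quotient graph $\Gamma/\xi$.

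In the coupling, the partition $\xi'$ induced by $\omega'$ is coarser than or equal to the partition $\xi$ induced by $\omega$. With $f=uv$, and ${\rm E}$ the average over the coupling,
\begin{eqnarray}
D(a,b)&=&{\rm E}\bigl[\phi^{\xi'}(a\leftrightarrow b)-\phi^\xi(a\leftrightarrow b)\bigr],\\
\frac{\pi}{2}\,D(u,v)&=&{\rm E}\bigl[\phi^{\xi'}(\omega_f=1)-\phi^\xi(\omega_f=1)\bigr].
\end{eqnarray}
It suffices to bound the first bracket by $C_r$ times the second. By telescoping, we may assume that $\xi'$ is obtained from $\xi$ by merging two classes.

Add to $\Gamma/\xi$ an edge $f'$ between these two classes. Then $\phi^\xi$ and $\phi^{\xi'}$ correspond to $\pi_{f'}=0$ and $\pi_{f'}=1$. The graph $\Gamma_0$ is unchanged by the quotient, so it lies in one block (maximal 2-connected subgraph) of the enlarged graph. There are two cases.

Suppose first that $f'$ is not in this block. Write $k(\omega)$ as the number of vertices, minus the number of open edges, plus the number of independent open cycles. The last term is additive over blocks, so the measure is a product over blocks. A simple path from $a$ to $b$ stays in the block of $\Gamma_0$. Hence both brackets vanish.

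Suppose instead that $f'$ is in this block, so that some cycle contains both $f$ and $f'$. Apply Lemma~\ref{lemFK} with $B$ the set of edges of $\Gamma$ other than $f$, and with $\zeta$ open exactly on the edges of $B$ that belong to the cycle. Given $\zeta$, the endpoints of $f$ are connected without using $f$ when $f'$ is open, and not when $f'$ is closed. The second bracket is therefore at least
\begin{equation}
\theta^{|B|}\Bigl(\pi-\frac{\pi}{2-\pi}\Bigr)>0 ,
\end{equation}
while the first is at most 1. Since $|B|\le d(2r+3)^d$, this proves (d). \qed

\end{document}
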